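\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\id}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dimT}{\dim_{\mathrm{T}}}
\newcommand{\dimH}{\dim_{\mathcal{H}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\bf The fractal cylinder process in high dimensions: sharp asymptotics for the connectivity phase transition}
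\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Broman, Elias, Mussini and Tykesson proved that the vacant set of the fractal cylinder process in $\R^d$ is non-empty exactly when the intensity is less than $d$, and that its connectivity threshold $\lambda_c$ is positive when $d\geq4$. We show that $d-O(d^{1-\alpha})\leq\lambda_c\leq d-1$ for an absolute constant $\alpha>0$, so that the two thresholds are asymptotically equal. Below our lower bound the vacant set almost surely contains a path to infinity, and at any fixed fraction of the existence threshold its topological dimension is of order $d$. The results extend to the restriction of the model to a $k$-dimensional subspace, with $k$ in place of $d$ and uniformly in the ambient dimension.
\end{abstract}

\section{Introduction and statement of results}

The Poisson cylinder model removes from $\R^d$ a cylinder of fixed radius around each line of a Poisson line process. Its vacant set percolates at low intensity, by \cite{TW} for $d\geq4$ and by \cite{HST} for $d=3$. Broman, Elias, Mussini and Tykesson \cite{BEMT} introduced a version with cylinders on all small scales. It is a relative, with infinite range of dependence, of Mandelbrot percolation \cite{CCD} and of the Poissonian fractals of \cite{BC}. In this paper we determine the asymptotic location of its connectivity phase transition in high dimensions.

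Let $\nu_d$ be the isometry invariant measure on lines in $\R^d$ which gives mass one to the lines meeting the unit ball. Under $\BP_\lambda$, let $\omega$ be a Poisson process of pairs $(L,r)$, with $L$ a line and $0<r\leq1$, of intensity $\lambda\nu_d\times r^{-d}\id r$. The vacant set is
\[
\V=\{m\in\R^d:\operatorname{dist}(m,L)\geq r\text{ for all }(L,r)\in\omega\}.
\]
Write $H_k=\R^k\times\{0\}^{d-k}$. By Theorems 1.1 and 1.7 of \cite{BEMT} (numbered as in the January 2020 arXiv version), almost surely
\begin{equation}\label{eq:known}
\V\cap H_k=\emptyset\ \text{ if }\lambda\geq k,\qquad \dimH(\V\cap H_k)=k-\lambda\ \text{ if }\lambda<k,
\end{equation}
where $\dimH$ is Hausdorff dimension. Thus the existence threshold in $H_k$ is $\lambda_e(d,k)=k$. The connectivity threshold is
\[
\lambda_c(d,k):=\inf\{\lambda>0:\BP_\lambda(\V\cap H_k\text{ is totally disconnected})>0\},\qquad \lambda_c(d):=\lambda_c(d,d).
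\]
Theorem 1.3 of \cite{BEMT} states that $\lambda_c(d)\in(0,\infty)$ for $d\geq4$. Its proof compares the model with a fractal ball model in a subspace $H_k$ with $k\leq d/2$. No estimate of $\lambda_c(d)$ is stated there, and by \eqref{eq:known} an argument confined to such a subspace cannot go beyond $d/2$. Our main result is the following. Here and below, $\alpha=10^{-6}$ and $k_0$ is a sufficiently large absolute constant.

\begin{theorem}\label{thm:main}
For all $d\geq k\geq k_0$,
\[
k-40k^{1-\alpha}\leq\lambda_c(d,k)\leq k-1 .
\]
In particular, $\lambda_c(d)/d\to1$ as $d\to\infty$.
\end{theorem}

\begin{remark}
The upper bound follows at once from \eqref{eq:known}. The content of the theorem is that the intensities at which $\V$ is a non-empty dust form a vanishing fraction of $(0,\lambda_e)$. We have not optimised $\alpha$, we do not determine the true order of $d-\lambda_c(d)$, and the theorem says nothing about small $d$.

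The closest high-dimensional results that we know of are due to Ding, Gwynne and Zhuang \cite{DGZ}. They show that the critical probability of Mandelbrot percolation tends to zero with the dimension, and that the thick points of log-correlated Gaussian fields contain unbounded paths in high dimensions.
\end{remark}

We obtain the lower bound from a stronger statement, in which $\dimT$ denotes topological (covering) dimension.

\begin{theorem}\label{thm:top}
Let $d\geq k\geq k_0$ and $0<\lambda\leq k-40k^{1-\alpha}$. Then almost surely $\V\cap H_k$ contains a continuous path tending to infinity, and
\[
10^{-6}\,\frac{(k-\lambda)^2}{k}\leq\dimT(\V\cap H_k)\leq k-\lambda .
\]
\end{theorem}

\begin{remark}
Thus the topological and Hausdorff dimensions of $\V$ are comparable when $d$ is large and $\lambda/d$ stays away from $1$. It also follows that, for $j=j(d)\geq1$, the threshold for the event $\dimT\V\geq j$ is asymptotic to $d$ if and only if $j=o(d)$.
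\end{remark}

Informally, the proof goes as follows. We start with a curve or a cube at a coarse scale and deform it while the scale shrinks. Seen from a moving point, each cylinder has a normalised clearance $x$. Under small steps in random directions, clearances would evolve in logarithmic time like $\mathrm dx=\frac x2\id t+\mathrm dB$, and some would become negative. By choosing the directions well one can lower the volatility of cylinder $a$ from $1$ to $\sigma_a$, as long as $\sum_a(1-\sigma_a)^2<k$. There is an explicit choice of volatilities which keeps all clearances positive and whose cost in equilibrium is exactly $\lambda$. This is the source of the sharp constant. The unused part of the budget leaves many suitable directions, which allows us to choose one continuously along the curve.

Several ingredients come from other settings. Taking small orthogonal steps along extreme directions of a Hessian, with a spectral estimate holding at all points at once, is Subag's method for spherical spin glasses \cite{Subag}; see also \cite{JSS}. A quadratic budget for volatilities appears in work on perceptron algorithms and projection pursuit \cite{ES,MZ,HSS}, and freezing nearly violated constraints is a device from discrepancy theory \cite{LM}. Our renormalisation combines the recursive notion of goodness of \cite{CCD} with triples of unaligned boxes, as used for the non-fractal model in \cite{AT}. We prove the versions that we need.

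Section \ref{sec:models} sets up a class of processes containing all the restrictions to subspaces. Section \ref{sec:profile} constructs the equilibrium, and Section \ref{sec:matrix} proves the spectral estimate. These are combined into a potential function in Section \ref{sec:potential}. Section \ref{sec:sites} deals with the rare places where the estimates fail, and Section \ref{sec:proof} carries out the deformation and proves the theorems.

\section{Models and definitions}\label{sec:models}

\subsection{Obstacle processes}

We write $B(y,r)$ for a closed Euclidean ball and $o$ for the origin. An \emph{obstacle} $a$ in $\R^k$ consists of a radius $r_a>0$ and a function
\[
Q_a(m)=\|m-c_a\|^2-\ip{m-c_a}{b_a}^2,\qquad c_a,b_a\in\R^k,\quad\|b_a\|\leq1 .
\]
It covers the set $\{Q_a<r_a^2\}$, which is a cylinder if $\|b_a\|=1$ and an ellipsoid otherwise. Its \emph{axis} is the line $c_a+\R b_a$; if $b_a=0$ we use the first coordinate direction instead. The function $\sqrt{Q_a}$ is $1$-Lipschitz and is at least the distance to the axis.

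A Poisson process of obstacles is \emph{$\lambda$-admissible} if its law is isometry invariant and, for some $D\in\{k-1,k\}$, the image of its intensity under $a\mapsto(\sqrt{Q_a(o)}/r_a,r_a)$ is at most
\begin{equation}\label{eq:adm}
\lambda Dt^{D-1}\id t\times r^{-1}\id r .
\end{equation}

\begin{lemma}\label{lem:adm}
For $2\leq k\leq d$, the set $\V\cap H_k$ is the vacant set of a $\lambda$-admissible process with radii at most $1$.
\end{lemma}

\begin{proof}
If $k=d$, the lines within distance $tr$ of $o$ have measure $(tr)^{d-1}$, which gives \eqref{eq:adm} with $D=d-1$.

Let $k<d$. For almost every line $L$, the projection $b$ of its unit direction onto $H_k$ has $\|b\|<1$. Completing the square gives $\operatorname{dist}(m,L)^2=Q(m)+h^2$ on $H_k$, with $Q$ as above and $h=\operatorname{dist}(L,H_k)$. When $h<r$ we obtain an obstacle of radius $\tilde r=\sqrt{r^2-h^2}$; this is the ellipsoid process of \cite[Theorem 1.5]{BEMT}. It is Poisson and isometry invariant, so the centres $c$ have Lebesgue intensity. The image measure is therefore $kt^{k-1}\id t\times\kappa$, where $\kappa$ is the intensity of $\tilde r$ among the cylinders covering $o$. Among these, $r$ has intensity $\lambda r^{-1}\id r$ on $(0,1]$, and by scaling the law of $Y=\tilde r/r$ does not depend on $r$. Hence $\kappa(\mathrm d\tilde r)=\lambda\BP(Y\geq\tilde r)\tilde r^{-1}\id\tilde r$, and \eqref{eq:adm} holds with $D=k$.
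\end{proof}

The lower bounds in Theorems \ref{thm:main} and \ref{thm:top} will follow from the next result.

\begin{theorem}\label{thm:general}
Let $k\geq k_0$ and $0<\lambda\leq k-40k^{1-\alpha}$. Almost surely, the vacant set of a $\lambda$-admissible process in $\R^k$ with radii at most $1$ contains a path tending to infinity, and has topological dimension at least $10^{-6}(k-\lambda)^2/k$.
\end{theorem}

\begin{remark}
The fractal ball model with intensity $\lambda\id c\;r^{-k-1}\id r/\mathrm{Vol}(B(o,1))$ is $\lambda$-admissible, and its existence threshold is $k$ \cite{BJT}. So its connectivity threshold is also $k-O(k^{1-\alpha})$.
\end{remark}

\subsection{General notation}

From now on $k$ is large. Unless stated otherwise, $c,C$ and implied constants are absolute, and $o(1)$ refers to $k\to\infty$. We set
\begin{gather*}
\eps=k^{-\alpha},\qquad N=\eps^{-100}=k^{1/10000},\qquad\delta=N^{-6},\qquad\gamma=k^{-1/2},\\
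K=\sqrt{8\log(1/\eps)},\qquad M=k^{20},\qquad\rho_n=4M^{-n}\quad(n\in\Z).
\end{gather*}
The standard normal density and distribution function are $\phi$ and $\Phi$. Note that $1/\phi(x)=\eps^{-4+o(1)}$ when $|x-K|\leq5$.

Until the proof of Theorem \ref{thm:general} we fix $\vartheta\in[\eps,1/2]$ and a $\lambda$-admissible process with radii at most $2$, where
\begin{equation}\label{eq:standing}
\lambda\leq(\beta-5\eps)k,\qquad\beta:=1-\vartheta-10\eps .
\end{equation}
For $n\geq0$, let $\CA_n$ be the set of its obstacles with $r_a\leq k^3\rho_n$. Thus $\CA_0$ is the whole process.

\subsection{States and clearances}

A \emph{state} is a pair $(m,v)\in\R^k\times(0,\infty)$, thought of as a point seen at scale $\sqrt v$. For an obstacle $a$ define
\[
x_a=\frac{\sqrt k}{2r_a\sqrt v}\bigl(Q_a(m)+v-r_a^2\bigr),\qquad s_a=\frac{\sqrt{kv}}{r_a},\qquad g_a=\frac{(I-b_ab_a^T)(m-c_a)}{r_a}.
\]
We call $x_a$ the \emph{clearance} of $a$. With $\nabla$ acting on $m$, direct computation gives
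\begin{gather}
\|g_a\|^2\leq\frac{Q_a(m)}{r_a^2}=1+\frac{2s_ax_a-s_a^2}{k},\label{eq:Q}\\
\nabla x_a=\sqrt{k/v}\;g_a,\qquad\nabla^2x_a=\frac{s_a}v(I-b_ab_a^T),\qquad\partial_vx_a=\frac{s_a-x_a}{2v}.\label{eq:der}
\end{gather}
We say that $(m',v')$ is \emph{$h$-close} to $(m,v)$ if $\|m'-m\|\leq h\sqrt v$ and $|v'-v|\leq hv$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[a)] If $x_a\leq K+5$, then $s_a\leq2\sqrt k$ and $\|g_a\|^2\leq Q_a/r_a^2\leq1+(K+5)^2/k$.
\item[b)] Suppose that two states are $h$-close, $h\leq k^{-2}$, and that $|x_a|\leq K+4$ somewhere on the segment between them. Then along this segment $x_a$ varies by at most $kh$, and $g_a$ by at most $3h$.
\item[c)] At a fixed state, the clearances form a Poisson process on $\R$ of intensity at most $(1+\eps)\lambda\id x/\phi(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part a) follows from \eqref{eq:Q} and $Q_a\geq0$. As long as $|x_a|\leq K+5$, part a) and \eqref{eq:der} bound both $\sqrt v\|\nabla x_a\|$ and $v|\partial_vx_a|$ by $2\sqrt k$, and give $r_a\geq\sqrt v/2$. This yields b). By \eqref{eq:adm} and \eqref{eq:Q}, the intensity of the pairs $(s_a,x_a)$ has density at most
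\[
\lambda\Bigl(1+\frac{2sx-s^2}k\Bigr)_+^{(D-2)/2}\leq\lambda\exp\Bigl(\frac{D-2}{2k}\bigl(x^2-(s-x)^2\bigr)\Bigr).
\]
Integrating over $s\in\R$ gives c).
\end{proof}

By a) and \eqref{eq:adm}, almost surely only finitely many obstacles have $x_a\leq K+5$ somewhere in any compact set of states. Hence all sums over obstacles below are locally finite.

For a $C^2$ function $J$ of the state, define the quadratic form
\[
\CQ_J(u)=v\bigl(u^T\nabla^2J\,u-2\|u\|^2\partial_vJ\bigr).
\]
For a unit vector $u$, this is the second derivative of $J(m+h\sqrt v\,u,(1-h^2)v)$ at $h=0$. By the chain rule and \eqref{eq:der},
\begin{equation}\label{eq:chain}
\CQ_{\psi(J)}(u)=\psi'(J)\CQ_J(u)+v\psi''(J)\ip{\nabla J}u^2,\qquad\CQ_{x_a}(u)=x_a\|u\|^2-s_a\ip{b_a}u^2 .
\end{equation}

\section{An equilibrium profile}\label{sec:profile}

Here we construct the volatility $\sigma$ and the equilibrium density $\varrho$ of the clearances. The first identity in a) below expresses stationarity, and the second gives the cost.

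\begin{lemma}\label{lem:profile}
There are smooth functions $\sigma:(0,\infty)\to(0,1)$ and $\varrho:(0,\infty)\to(0,\infty)$, not depending on $k$, such that
\begin{enumerate}
\item[a)] $\sigma(t)^2\varrho(t)=\int_0^tx\varrho(x)\id x$ for all $t>0$, and $\int_0^\infty(1-\sigma)^2\varrho\id x=1$;
\item[b)] $\varrho(x)\to0$ as $x\downarrow0$, and $\varrho(x)\geq1/\phi(x)-C(1+x)$;
\item[c)] $|\sigma'|$, $\varrho$ and $|\varrho'|$ are at most $\eps^{-20}$ on $[\eps,K+1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R=\phi/\Phi$ and $X(z)=z+R(z)$, so that $R'=-RX$ and $X'=1-RX$. An $N(z,1)$ variable conditioned to be positive has mean $X(z)$ and variance $X'(z)$, so $0<X'<1$. For $z<0$ it is stochastically dominated by an exponential variable of rate $|z|$, so $X(z)\leq1/|z|$. Thus $X$ is an increasing diffeomorphism from $\R$ onto $(0,\infty)$. The density of this variable is at most $1$ if $z\geq0$, and at most $R(z)=X(z)-z\leq1+|z|$ if $z\leq0$. A law with density at most $h$ has variance at least $1/(12h^2)$, so
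\begin{equation}\label{eq:var}
X'(z)\geq\tfrac1{12}(1+|z|)^{-2}.
\end{equation}
Define
\[
\sigma(X(z))=X'(z),\qquad\varrho(X(z))=\frac{\Phi(z)^2}{\phi(z)X'(z)} .
\]

\noindent Part a): As a function of $z$, $\sigma^2\varrho$ equals $\Phi^2/\phi-z\Phi-\phi$. This vanishes at $-\infty$ and has derivative $X\Phi^2/\phi=X\varrho(X)X'$, which is the first identity. Next,
\[
\int_0^\infty(1-\sigma)^2\varrho\id x=\int_\R R^2X^2\frac{\Phi^2}{\phi}\id z=\int_\R X^2\phi\id z=\int_\R\Bigl(z^2\phi-\Bigl(\frac{\phi^2}\Phi\Bigr)'\Bigr)\id z=1 .
\]

\noindent Part b): For $z\leq0$ we have $\Phi\leq C\phi$, so the first claim follows from \eqref{eq:var}. The second is trivial for $x\leq X(0)$. If $x=X(z)$ with $z\geq0$, then $\varrho(x)\geq\Phi(z)^2/\phi(z)\geq1/\phi(z)-C$. Moreover $R(z)\leq2\phi(z)$, so
\[
\frac1{\phi(x)}-\frac1{\phi(z)}\leq\frac{xR(z)}{\phi(x)}\leq2xe^{zR(z)+R(z)^2/2}\leq Cx .
\]

\noindent Part c): If $X(z)\in[\eps,K+1]$, then $-1/\eps\leq z\leq K+1$. Hence $1/X'\leq\eps^{-3}$, $|X''|=R|X^2-X'|\leq\eps^{-2}$ and $\Phi^2/\phi\leq\eps^{-5}$. Now use $\sigma'=X''/X'$ and, from a), $\varrho'=\varrho\cdot(x-2\sigma\sigma')/\sigma^2$.
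\end{proof}

We will keep the twice integrated empirical density of the clearances essentially below
\[
U(t)=\beta\int_0^t(t-x)\varrho(x)\id x+\eps(t-\eps).
\]
On $[\eps,K+1]$ we have $U\geq0$, and $|U'|,|U''|,|U'''|,|\sigma'|\leq N$. By Lemma \ref{lem:profile},
\begin{equation}\label{eq:super}
U-tU'+\sigma^2U''=-\eps^2,\qquad U(4\eps)=(3+o(1))\eps^2 .
\end{equation}
Let $U_0(t)=\int_0^t(t-x)\id x/\phi(x)$. Both $U_0$ and $U_0'$ are $\eps^{-4+o(1)}$ on $[K,K+2]$, so Lemma \ref{lem:profile} b) gives
\begin{equation}\label{eq:top}
U(t)\geq\beta(1-\eps)U_0(t+2\delta),\qquad K\leq t\leq K+1 .
\end{equation}

\section{Small eigenvalues of a random matrix}\label{sec:matrix}

The next lemma turns the budget $\sum_a(1-\sigma_a)^2$ into a supply of directions. Its proof uses a quantitative form of the Marchenko--Pastur equation \cite{MP}. The notation in this section is local.

\begin{lemma}\label{lem:matrix}
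Let $\ell$ be large, $T=\ell^{1/1000}$, $n\leq T\ell$ and $\vartheta\in[1/T,1]$. Let $w_a,\sigma_a\in[0,1]$, $1\leq a\leq n$, satisfy $\sum_a(1-\sigma_a)^2\leq(1-\vartheta)\ell$. Let $\xi_a$ be independent standard Gaussian vectors in $\R^\ell$, and put
\[
H=\frac1\ell\sum_aw_a\xi_a\xi_a^T,\qquad E=\frac1\ell\sum_aw_a\sigma_a^2 .
\]
With probability at least $1-\exp(-\ell^{3/2})$, at least $\vartheta^2\ell/1600$ eigenvalues of $H$ are at most $E+2/T$.
\end{lemma}

\begin{proof}
Let $\nu$ be the expected empirical distribution of the eigenvalues. We first show that
\begin{equation}\label{eq:claim}
\nu[0,E+1/T]\geq\vartheta^2/800 .
\end{equation}
Suppose not. Put $\theta=\sqrt\vartheta/10$, and for $y>0$ let
\[
z=E-y+i\theta y,\qquad h(y)=\Re\int_{x>E+1/T}\frac{\nu(\mathrm dx)}{x-z}.
\]
Since $h\leq T$, we have $yh(y)<\vartheta/8$ at $y=T^{-3}$. The mean of $\nu$ is at most $T$, so $\nu(E+1/T,2T]\geq1/3$. At $y=2T$ this gives $yh(y)\geq1/(6(1+\theta^2))>\vartheta/8$. Fix $y\in[T^{-3},2T]$ with $yh(y)=\vartheta/8$, and write $h=h(y)$. Then $\Im z\geq T^{-4}$.

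Let $R=(H-z)^{-1}$ and $Y=\ell^{-1}\operatorname{tr}R$, so that $\BE Y=\int(x-z)^{-1}\nu(\mathrm dx)$. The part of this integral over $x>E+1/T$ has real part $h$ and imaginary part at most $\theta h$. The remaining part has modulus at most $\vartheta^2/(800\theta y)=\theta h$. Consequently $|\BE Y|\geq h/2\geq T^{-3}$, and $\zeta:=1/\BE Y=p-iq$ satisfies
\begin{equation}\label{eq:pq}
0<q\leq3\theta p,\qquad p\geq\frac1{2h}=\frac{4y}\vartheta .
\end{equation}

Let $Y_a=\ell^{-1}\xi_a^TR\xi_a$. Gaussian integration by parts gives
\[
\BE Y_a=\BE Y-w_a\BE[YY_a]-w_a\ell^{-2}\BE[\xi_a^TR^2\xi_a].
\]
We have $\|R\|\leq T^4$, and so $\BE|Y_a|^2\leq3T^8$. Removing one rank one term from $H$ changes $\operatorname{tr}R$ by at most $1/\Im z$, so the Efron--Stein inequality gives $\operatorname{Var}Y\leq nT^8/\ell^2\leq T^9/\ell$. Therefore
\[
(1+w_a\BE Y)\BE Y_a=\BE Y+O(T^9\ell^{-1/2}),
\]
and $|1+w_a\BE Y|\geq1$ since $\Re\BE Y>0$. Substitute this into the expectation of the identity $1+zY=\ell^{-1}\sum_aw_aY_a$ and divide by $\BE Y$. We obtain
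\begin{equation}\label{eq:MP}
z=\frac1\ell\sum_a\Bigl(w_a-\frac{w_a^2}{w_a+\zeta}\Bigr)-\zeta+\eta,\qquad|\eta|=O(T^{13}\ell^{-1/2})<\theta y .
\end{equation}
Let $\Sigma=\ell^{-1}\sum_aw_a^2/|w_a+\zeta|^2$. The imaginary part of \eqref{eq:MP} reads $\theta y=q(1-\Sigma)+\Im\eta$, whence $\Sigma\leq1$. For the real part we use
\[
\Re\Bigl(w-\frac{w^2}{w+\zeta}\Bigr)=\frac{wp}{w+p}+\frac{w^2q^2}{(w+p)|w+\zeta|^2},\qquad\frac{wp}{w+p}=\min_{\sigma\in\R}\bigl(w\sigma^2+p(1-\sigma)^2\bigr).
\]
They give $E-y\leq E+(1-\vartheta)p+q^2/p-p+y$. By \eqref{eq:pq} this implies $2y\geq(\vartheta-9\theta^2)p\geq0.91\cdot4y$, a contradiction. This proves \eqref{eq:claim}.

Let $\psi$ be equal to $1$ below $\sqrt{E+1/T}$, to $0$ above $\sqrt{E+2/T}$, and linear in between. As $E\leq T$, it is $T^2$-Lipschitz. The eigenvalues of $\sqrt H$ are, up to zeros, the singular values of the matrix with columns $\sqrt{w_a/\ell}\,\xi_a$, and the vector of singular values is $1$-Lipschitz for the Hilbert--Schmidt norm. Hence $Z=\operatorname{tr}\psi(\sqrt H)$ is a $T^2$-Lipschitz function of $(\xi_a)_{a\leq n}$. By \eqref{eq:claim}, $\BE Z\geq\vartheta^2\ell/800$. Gaussian concentration gives $\BP(Z<\vartheta^2\ell/1600)\leq\exp(-c\ell^2T^{-8})\leq\exp(-\ell^{3/2})$.
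\end{proof}

\section{Regular states and the potential}\label{sec:potential}

In this section we isolate what is needed from the Poisson process. We then show deterministically that a suitable potential can be decreased in many directions.

Let $Z$ have a smooth even density which is supported in $[-1,1]$ and bounded by $1$, and put $f(y)=\BE(y+\delta Z)_+$. Then $f(y)=y_+$ for $|y|\geq\delta$, and
\[
0\leq f'\leq1,\qquad0\leq f''\leq1/\delta,\qquad|f'''|\leq C/\delta^2,\qquad yf'(y)\leq f(y)\leq(y+\delta)_+ .
\]
Let $\CT$ consist of $\lfloor k^{3/4}\rfloor$ equally spaced points of $[\eps,K+1]$, including the endpoints.

\subsection{Regular states}

Given $n\geq0$ and a state, let $A=\{a\in\CA_n:2\eps\leq x_a\leq K+3\}$. The state is \emph{$n$-regular} if the following three conditions hold.
\begin{enumerate}
\item[(R1)] $|A|\leq Nk$.
\item[(R2)] $\frac1k\sum_{a\in A}f(t-x_a)\leq U(t)$ for all $t\in\CT\cap[K,K+1]$.
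\item[(R3)] Suppose that $S\subset A$ and $w_a,\sigma_a\in[0,1]$, $a\in A\setminus S$, satisfy
\begin{equation}\label{eq:budget}
|S|\leq k/4,\qquad2|S|+\sum_{a\in A\setminus S}(1-\sigma_a)^2\leq(1-\vartheta)k .
\end{equation}
Then there is a subspace of dimension at least $\vartheta^2k/4000$, orthogonal to $g_a$ and $b_a$ for all $a\in S$, whose unit vectors $u$ satisfy
\[
\sum_{a\in A\setminus S}w_a\ip{g_a}u^2\leq\frac1k\sum_{a\in A\setminus S}w_a\sigma_a^2+N^{-7}.
\]
\end{enumerate}

\begin{proposition}\label{prop:regular}
For $n\geq0$ and $y\in\R^k$ there is an event $\CR_{n,y}$, of probability at least $1-e^{-k/\eps}$, on which every state in $B(y,k\rho_n)\times[\rho_{n+1}^2,\rho_n^2]$ is $n$-regular. It is determined by the obstacles whose axes meet $B(y,k^4\rho_n)$.
\end{proposition}

\begin{proof}
In the given set of states choose a net of at most $k^{Ck}$ states, so that every state of the set has a net state $k^{-2}$-close to it. We mark quantities at a net state $(m^*,v^*)$ by a star, and let $A^*=\{a\in\CA_n:0\leq x_a^*\leq K+4\}$. Let $\CR_{n,y}$ be the event that at every net state
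\begin{enumerate}
\item[(i)] $|A^*|\leq Nk$;
\item[(ii)] $\sum_{a\in A^*}(t+2\delta-x_a^*)_+\leq kU(t)$ for all $t\in\CT\cap[K,K+1]$;
\item[(iii)] (R3) holds for $A^*$ and the vectors $g_a^*$, with dimension at least $\vartheta^2k/4000+1$ and with $N^{-8}$ in place of $N^{-7}$.
\end{enumerate}
By Lemma \ref{lem:basic} a), the axis of any $a\in A^*$ passes within $2k^3\rho_n$ of $m^*$. This gives the last assertion.

Assume that $\CR_{n,y}$ occurs, and let $(m^*,v^*)$ be $k^{-2}$-close to $(m,v)$. By Lemma \ref{lem:basic} b), each $a\in A$ satisfies $|x_a-x_a^*|\leq1/k$ and $\|g_a-g_a^*\|\leq3k^{-2}$. In particular $A\subset A^*$, and (R1) and (R2) follow from (i) and (ii). For (R3), put $w_a=0$ and $\sigma_a=1$ on $A^*\setminus A$, and intersect the subspace from (iii) with $(m-m^*)^\perp$. Since $g_a-g_a^*$ lies in the span of $m-m^*$ and $b_a$, the result is orthogonal to $g_a$ for $a\in S$. Replacing $g_a^*$ by $g_a$ in the inequality costs $O(N/k)$. Thus $(m,v)$ is $n$-regular.

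It remains to show that (i)--(iii) fail at a given net state with probability at most $\exp(-k\eps^{-3/2})$, as a union bound over the net then finishes the proof. By Lemma \ref{lem:basic} c), $|A^*|$ is Poisson with mean at most $k\eps^{-5}$, so (i) fails with probability at most $e^{-Nk}$. The sum in (ii) has terms at most $K+2$, and by \eqref{eq:standing} its mean is at most
\[
\mu:=(1-4\eps)\beta kU_0(t+2\delta)=k\eps^{-4+o(1)}.
\]
By \eqref{eq:top}, $kU(t)\geq(1+\eps)\mu$. The Chernoff bound for Poisson sums shows that (ii) fails with probability at most $|\CT|\exp(-\eps^2\mu/(3(K+2)))=\exp(-k\eps^{-2+o(1)})$.

For (iii), condition on a value of $|A^*|$ not exceeding $Nk$. The obstacles in $A^*$ are then independent, with a law invariant under rotations about $m^*$. By giving independent random lengths to the directions of the $g_a^*$, we may write $g_a^*=\|g_a^*\|\xi_a/\|\xi_a\|$, where each $\xi_a$ is standard Gaussian and the pairs $(\xi_a,b_a)$ are independent. Call $a$ \emph{short} if $\|\xi_a\|^2<(1-k^{-1/8})k$, which has probability at most $\exp(-k^{3/4}/4)$. By a union bound over subsets, there are at most $k^{4/5}$ short obstacles, except with probability $\exp(-k^{3/2})$.

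Fix $S$ with $|S|\leq k/4$ and weights $w_a\in[0,1]\cap k^{-1}\Z$. There are at most $(2k+2)^{Nk}\leq\exp(k^{1.01})$ such choices. Take $(\sigma_a)$ minimising $\sum w_a\sigma_a^2$ subject to \eqref{eq:budget}. As a function of $(\xi_a,b_a)_{a\in S}$, choose a subspace of dimension $\ell=k-2|S|\geq k/2$ orthogonal to all these vectors. The projections of the other $\xi_a$ onto it are independent standard Gaussians, and $\sum(1-\sigma_a)^2\leq(1-\vartheta)\ell$. So Lemma \ref{lem:matrix} applies, and its conclusion holds for all choices at once except with probability $\exp(-k^{1.4})$. Restrict the span of the eigenvectors that it provides to be orthogonal to all short $\xi_a$. This leaves dimension at least $\vartheta^2k/3200-k^{4/5}$. By Lemma \ref{lem:basic} a), the remaining unit vectors satisfy
\[
\sum_{a\notin S}w_a\ip{g_a^*}u^2\leq\frac{1+2k^{-1/8}}k\Bigl(\sum_{a\notin S}w_a\sigma_a^2+2\ell^{0.999}\Bigr)\leq\frac1k\sum_{a\notin S}w_a\sigma_a^2+N^{-9}.
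\]
General weights are rounded upwards to multiples of $1/k$, at a further cost of $N/k$. This gives (iii).
\end{proof}

\subsection{The potential}

For $n\geq0$ define the following functions of the state:
\[
F(t)=\frac1k\sum_{a\in\CA_n}f(t-x_a),\qquad\Psi_n=\sum_{t\in\CT}\bigl(F(t)-U(t)\bigr)_+^3+\sum_{a\in\CA_n}(3\eps-x_a)_+^3 .
\]
The function $\Psi_n$ is $C^2$ with locally Lipschitz second derivatives, and $\Psi_{n+1}\leq\Psi_n$. At $v=\rho_0^2=16$ all clearances are at least $\frac34\sqrt k$, so
\begin{equation}\label{eq:start}
\Psi_0(m,\rho_0^2)=0\quad\text{for all }m\in\R^k.
\end{equation}
The following proposition is the key step of the paper.

\begin{proposition}\label{prop:drift}
At any $n$-regular state with $\Psi_n\leq\gamma^3$, there is a subspace of dimension at least $\vartheta^2k/5000$ whose unit vectors satisfy $\CQ_{\Psi_n}(u)\leq-2\Psi_n$.
\end{proposition}

\begin{proof}
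The proof is a maximum principle argument in three steps. Since $\Psi_n\leq\gamma^3$, every $a\in\CA_n$ has $x_a\geq3\eps-\gamma$. Hence only obstacles in $A$ contribute to $F$ on $[\eps,K+1]$. On this interval let $G=F-U$; primes denote derivatives in $t$. By (R1), the first three derivatives of $G$ are bounded by $N^{14}$. As $G\leq\gamma$ on $\CT$, it follows that $G\leq2\gamma$ on the whole interval.

\medskip\noindent\emph{Step 1: contact points.}
Call $t\in\CT$ \emph{active} if $G(t)>0$. Active points lie in $[2\eps,K]$, by (R2) and because $F$ vanishes below $2\eps$. For active $t$ and $h=k^{-1/6}$ we have $G(t\pm h)-G(t)\leq2\gamma$. Taylor's formula gives $|G'(t)|\leq2\gamma/h+N^{14}h$ and $G''(t)\leq4\gamma/h^2+N^{14}h$. Thus
\begin{equation}\label{eq:contact}
|G'(t)|\leq k^{-1/7},\qquad G''(t)\leq k^{-1/7}.
\end{equation}
Furthermore $F(t+2\delta)+F(t-2\delta)-2F(t)\leq4\delta^2N+4\gamma$. Every obstacle contributes a non-negative amount to the left-hand side. One with $|x_a-t|\leq\delta$ contributes at least $\delta/k$, since $f(y+2\delta)=y+2\delta$ and $2f(y)\leq y+\delta$ for $|y|\leq\delta$. Therefore, for active $t$,
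\begin{equation}\label{eq:layer}
\frac1k\#\{a\in A:|x_a-t|\leq\delta\}\leq4\delta N+4\gamma/\delta\leq5N^{-5}.
\end{equation}

\medskip\noindent\emph{Step 2: the budget.}
For $a\in A$, put $\sigma_a=\sigma(x_a)$ if $x_a$ is within $\delta$ of an active point, and $\sigma_a=1$ otherwise. Divide $[2\eps,K]$ into at most $N^4$ intervals of length at most $N^{-3}$. Suppose that such an interval $I$ contains active points, the smallest being $t_-$ and the largest $t_+$. Each obstacle with $t_-+\delta\leq x_a\leq t_+-\delta$ contributes $1/k$ to $F'(t_+)-F'(t_-)$, and no contribution is negative. By \eqref{eq:layer} and \eqref{eq:contact},
\[
\frac1k\#\{a\in A:t_--\delta\leq x_a\leq t_++\delta\}\leq F'(t_+)-F'(t_-)+10N^{-5}\leq\beta\int_I\varrho\id x+11N^{-5}.
\]
For the obstacles counted here, $(1-\sigma_a)^2\leq\inf_I(1-\sigma)^2+4N^{-2}$. Assign each obstacle with $\sigma_a\neq1$ to one interval for which it is counted, and sum over the intervals. By (R1) and Lemma \ref{lem:profile} a),
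\[
\frac1k\sum_{a\in A}(1-\sigma_a)^2\leq\beta\int_0^\infty(1-\sigma)^2\varrho\id x+\frac{15}N\leq\beta+\eps .
\]
Let $S=\{a\in A:x_a<3\eps\}$. By \eqref{eq:super}, $\eps|S|/k\leq F(4\eps)\leq U(4\eps)+2\gamma\leq4\eps^2$. So $|S|\leq4\eps k$, and \eqref{eq:budget} holds because $\beta+9\eps\leq1-\vartheta$.

\medskip\noindent\emph{Step 3: the directions.}
Let $p_t=3G(t)_+^2$ for $t\in\CT$, and $p=\sum_tp_t$. Apply (R3) with $S$ and $\sigma_a$ as above and
\[
w_a=\frac\delta p\sum_{t\in\CT}p_tf''(t-x_a)\in[0,1],
\]
taking $w_a=0$ if $p=0$. We restrict the resulting subspace in two ways. First, we require $u\perp\nabla F(t)$ for all $t\in\CT$. Second, the non-negative form $\frac1k\sum_{a\in A}s_a\ip{b_a}u^2$ has trace at most $2N\sqrt k$, and we require $u$ to be orthogonal to its top $\lceil k^{3/4}\rceil$ eigenvectors. The form is then at most $2Nk^{-1/4}\leq1/N$ on unit vectors. A subspace of dimension at least $\vartheta^2k/5000$ remains. Let $u$ be a unit vector in it.

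By \eqref{eq:chain} and the orthogonality conditions,
\begin{equation}\label{eq:QPsi}
\CQ_{\Psi_n}(u)=\sum_{t\in\CT}p_t\CQ_{F(t)}(u)-3\sum_{a\in S}(3\eps-x_a)^2x_a .
\end{equation}
The inequality $yf'(y)\leq f(y)$ gives $-\frac1k\sum_ax_af'(t-x_a)\leq F(t)-tF'(t)$. Using \eqref{eq:chain} again,
\[
\CQ_{F(t)}(u)\leq F(t)-tF'(t)+\frac1N+\sum_{a\in A\setminus S}f''(t-x_a)\ip{g_a}u^2 .
\]
If $t$ is active and $f''(t-x_a)>0$, then $\sigma_a^2\leq\sigma(t)^2+2N\delta$. Hence (R3), then \eqref{eq:contact}, and finally \eqref{eq:super} give
\begin{align*}
\sum_tp_t\CQ_{F(t)}(u)&\leq\sum_tp_t\Bigl(F(t)-tF'(t)+(\sigma(t)^2+2N\delta)F''(t)+\frac1N+\frac{N^{-7}}\delta\Bigr)\\
&\leq\sum_tp_t\bigl(U(t)-tU'(t)+\sigma(t)^2U''(t)+C/N\bigr)=(-\eps^2+C/N)p\leq-\gamma p .
\end{align*}
Now $\gamma p\geq3\sum_tG(t)_+^3$, and $x_a\geq3\eps-x_a$ for $a\in S$. So \eqref{eq:QPsi} is at most $-3\Psi_n$.
\end{proof}

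\section{Good and bad sites}\label{sec:sites}

Regularity fails somewhere on every small scale. We now show that, with high probability, the places to be avoided at the next scale lie near a single line segment.

For $n\in\Z$, a \emph{site of level $n$} is a point of $\rho_n\Z^k$, labelled by $n$. The \emph{children} of such a site $y$ are the sites of level $n+1$ in $B(y,k\rho_n)$; there are at most $(3kM)^k$ of them. Three children are \emph{unaligned} if no line meets all three balls of radius $k^4\rho_{n+1}$ around them.

A site $y$ of level $n$ is \emph{$0$-bad} if $n\geq0$ and $\CR_{n,y}$ fails. It is \emph{$(l+1)$-bad} if it is $0$-bad or has three unaligned $l$-bad children. These events increase with $l$. A site is \emph{bad} if it is $l$-bad for some $l$, and \emph{good} otherwise. Let $\CG_n$ be the union of the open balls of radius $\sqrt k\rho_n$ around the good sites of level $n$.

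\begin{lemma}\label{lem:sites}
\begin{enumerate}
\item[a)] The bad children of a good site of level $n$ all lie within distance $4k^4\rho_{n+1}$ of one line segment.
\item[b)] Almost surely there is $n_0<0$ such that $B(o,M\rho_n)\subset\CG_n$ for all $n\leq n_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part a): Put $R=k^4\rho_{n+1}$. Let $p,p'$ be bad children at maximal distance from each other, and let $p''$ be any other bad child. Since the site is good, some line passes within $R$ of all three. Let $q,q',q''$ be their projections onto it. If $q''$ lies between $q$ and $q'$, then $p''$ is within $2R$ of $[p,p']$. Otherwise we may assume that $q'$ lies between $q$ and $q''$. Then $\|q''-q\|\leq\|p'-p\|\leq\|q'-q\|+2R$, so $\|q''-q'\|\leq2R$ and $\|p''-p'\|\leq4R$.

\medskip\noindent Part b): By induction on $l$, whether a site $y$ of level $n$ is $l$-bad is determined by the obstacles whose axes meet $B(y,k^4\rho_n)$. Let $E_1,E_2,E_3$ be the events that three given unaligned children are $l$-bad. Split the process into independent parts according to which of the three balls the axis meets. No axis meets all three. Let $\omega_{ij}$ be the part meeting balls $i$ and $j$, and let $h_i=\BP(E_i\mid\omega_{12},\omega_{13},\omega_{23})$. Two applications of the Cauchy--Schwarz inequality give the following case of Finner's inequality \cite{Finner}:
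\[
\BP(E_1\cap E_2\cap E_3)=\BE\bigl[h_1(\omega_{12},\omega_{13})h_2(\omega_{12},\omega_{23})h_3(\omega_{13},\omega_{23})\bigr]\leq\prod_{i=1}^3\|h_i\|_2\leq\prod_{i=1}^3\BP(E_i)^{1/2}.
\]
Let $\pi_l$ be the supremum, over all sites of all levels, of the probability of being $l$-bad. With $\Lambda=(3kM)^{3k}$, Proposition \ref{prop:regular} gives
\[
\pi_0\leq e^{-k/\eps},\qquad\pi_{l+1}\leq e^{-k/\eps}+\Lambda\pi_l^{3/2}.
\]
Since $\Lambda(2e^{-k/\eps})^{1/2}\leq1/2$, we get $\pi_l\leq2e^{-k/\eps}$ for all $l$. So the supremum $q_n$ of the probability that a site of level $n$ is bad is at most $2e^{-k/\eps}$. For $n<0$ no site is $0$-bad, and thus $q_n\leq\Lambda q_{n+1}^{3/2}\leq q_{n+1}/2$. The number of sites of level $n$ in $B(o,2M\rho_n)$ does not depend on $n$, and every point is within $\sqrt k\rho_n/2$ of a site of level $n$. The Borel--Cantelli lemma completes the proof.
\end{proof}

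\section{The deformation and the proofs of the main results}\label{sec:proof}

In this section $1\leq j\leq10^{-5}\vartheta^2k$, and $P\subset\R^j$ is either a compact cube or, if $j=1$, the half-line $[0,\infty)$. Let $W=\R^{3(j+1)}\times\{0\}\subset\R^k$. We deform maps $P\to\R^k$ by alternating two moves: a tiny move within $W$ which avoids the bad sites, and a move within $W^\perp$ which lowers the scale. Both use the following selection lemma.

\begin{lemma}\label{lem:select}
Let $H(\tau)$, $\tau\in P$, be a locally Lipschitz family of symmetric matrices, each with at least $j+1$ negative eigenvalues. Then there is a locally Lipschitz field of unit vectors $u(\tau)$ with $u(\tau)^TH(\tau)u(\tau)<0$ for all $\tau\in P$.
\end{lemma}

\begin{proof}
The negative part $H_-(\tau)$ is the projection of $-H(\tau)$ onto the convex cone of non-negative definite matrices, and is therefore locally Lipschitz. Let $\xi$ be uniform in the unit ball. On a compact set $P'\subset P$, the $(j+1)$-th largest eigenvalue of $H_-(\tau)$ is bounded away from zero. So $\BP(\|H_-(\tau)\xi\|\leq t)=O(t^{j+1})$ uniformly on $P'$, with a constant depending on $H$ and $P'$. If $H_-\xi$ vanishes somewhere on $P'$, then it has norm $O(t)$ at one of the $O(t^{-j})$ points of a $t$-net. Letting $t\to0$, we see that this has probability zero. Hence for some $\xi$ the field $H_-\xi$ vanishes nowhere on $P$, and we take $u=H_-\xi/\|H_-\xi\|$.
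\end{proof}

\subsection{Avoiding the bad sites}

\begin{lemma}\label{lem:dodge}
Let $n\in\Z$ and let $\Gamma:P\to\CG_n$ be locally Lipschitz. There is a locally Lipschitz map $\tilde\Gamma$, with $\|\tilde\Gamma-\Gamma\|\leq k^{-10}\rho_n$ everywhere, such that $\tilde\Gamma(\tau)+w\in\CG_{n+1}$ whenever $\tau\in P$, $w\in W^\perp$ and $\|w\|\leq2\rho_n$.
\end{lemma}

\begin{proof}
Put $R=k^4\rho_{n+1}=k^{-16}\rho_n$. Since $P$ has dimension $j$, there is a locally finite, locally Lipschitz partition of unity $(\chi_i)$ on $P$ with the following properties. At most $j+1$ of the $\chi_i$ are positive at any point, and $\Gamma$ maps $\{\chi_i>0\}$ into the ball of radius $\sqrt k\rho_n$ around a good site $y_i$ of level $n$. By Lemma \ref{lem:sites} a), the bad children of $y_i$ lie within $4R$ of a segment $[p_i,p_i']$. The quadratic form
\[
u\mapsto kR^{-2}\sum_i\chi_i(\tau)\bigl(\ip{p_i-\Gamma(\tau)}u^2+\ip{p_i'-\Gamma(\tau)}u^2\bigr)-\|u\|^2
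\]
on $W$ has at least $j+1$ negative eigenvalues. Let $u(\tau)\in W$ be given by Lemma \ref{lem:select}, and set $\tilde\Gamma=\Gamma+6Ru$.

Fix $\tau$ and choose $i$ with $\chi_i(\tau)\geq1/k$. As the form is negative at $u(\tau)$, we have $|\ip{p-\Gamma(\tau)}{u(\tau)}|\leq R$ for all $p\in[p_i,p_i']$. So every bad child $y'$ of $y_i$ satisfies $\ip{y'-\Gamma(\tau)}{u(\tau)}\leq5R$. On the other hand, $m=\tilde\Gamma(\tau)+w$ satisfies $\ip{m-\Gamma(\tau)}{u(\tau)}=6R$. A site of level $n+1$ nearest to $m$ is within $\sqrt k\rho_{n+1}/2<R$ of $m$, and is a child of $y_i$. It is therefore good, and $m\in\CG_{n+1}$.
\end{proof}

\subsection{Lowering the scale}

Call a map $\Gamma:P\to\CG_n$ \emph{$n$-safe} if it is locally Lipschitz and, in case $n\geq0$, satisfies $\Psi_n(\Gamma(\tau),\rho_n^2)\leq\gamma^3/4$ for all $\tau$.

\begin{proposition}\label{prop:step}
For every $n\in\Z$ and every $n$-safe map $\Gamma$, there is an $(n+1)$-safe map $\Gamma'$ with $\|\Gamma'-\Gamma\|\leq3\rho_n$ everywhere. If $n\geq0$, then moreover $\Psi_n(\Gamma'(\tau),\rho_{n+1}^2)\leq\gamma^3/4$ for all $\tau$.
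\end{proposition}

\begin{proof}
Let $\tilde\Gamma$ be given by Lemma \ref{lem:dodge}. If $n<0$ we take $\Gamma'=\tilde\Gamma$, using \eqref{eq:start} when $n=-1$.

Let $n\geq0$ and write $\Psi=\Psi_n$. Since $\Gamma$ maps into $\CG_n$, every state with $\|m-\Gamma(\tau)\|\leq3\rho_n$ for some $\tau$ and with $v\in[\rho_{n+1}^2,\rho_n^2]$ is $n$-regular. Consider such a state at which $\Psi\leq\gamma^3$. By Lemma \ref{lem:basic} b), only the obstacles of its set $A$ contribute to $\Psi$ at the states $k^{-2}$-close to it, and there are at most $Nk$ of them. This has two consequences.

First, in passing from $(\Gamma(\tau),\rho_n^2)$ to $(\tilde\Gamma(\tau),\rho_n^2)$, the relevant clearances change by at most $k^{-9}$. Each of the at most $k^2$ relevant terms of $\Psi$ then changes by at most $3Nk^{-9}$. So $\Psi(\tilde\Gamma(\tau),\rho_n^2)\leq\gamma^3/2$.

Second, by Lemma \ref{lem:basic} a) and \eqref{eq:der}, the derivatives of $\Psi$ of order at most two are bounded and Lipschitz on these neighbourhoods, with constants depending only on $k$ and $n$. For the rest of the proof, implied constants may depend on $k$ and $n$. For unit vectors $u$ and small $h>0$ we thus have
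\begin{equation}\label{eq:taylor}
\Psi(m+h\sqrt v\,u,(1-h^2)v)=\Psi+h\sqrt v\ip{\nabla\Psi}u+\tfrac12h^2\CQ_\Psi(u)+O(h^3).
\end{equation}

Take a large integer $L$, define $h$ by $(1-h^2)^L=M^{-2}$, and put $v_i=(1-h^2)^i\rho_n^2$, so that $v_L=\rho_{n+1}^2$. We construct locally Lipschitz maps $m_0=\tilde\Gamma,m_1,\dots,m_L$ on $P$ such that
\begin{equation}\label{eq:ind}
m_i-m_0\in W^\perp,\qquad\|m_i-m_0\|\leq2\rho_n,\qquad\Psi(m_i,v_i)\leq\gamma^3 .
\end{equation}
Given $m_i$, consider on $W^\perp$ the quadratic form
\[
u\mapsto\CQ_\Psi(u)+(2\Psi-h)\|u\|^2+h^{-4}\bigl(\ip{\nabla\Psi}u^2+\ip{m_i(\tau)-m_0(\tau)}u^2\bigr),
\]
where $\Psi$ and its derivatives are evaluated at $(m_i(\tau),v_i)$. By Proposition \ref{prop:drift}, it is negative definite on a subspace of dimension at least $\vartheta^2k/5000-3(j+1)-2\geq j+1$. Lemma \ref{lem:select} provides a unit field $u(\tau)\in W^\perp$ on which it is negative. Since $\CQ_\Psi(u)=O(1)$, this field satisfies
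\[
\CQ_\Psi(u)\leq-2\Psi+h,\qquad\ip{\nabla\Psi}u=O(h^2),\qquad\ip{m_i-m_0}u=O(h^2).
\]
Set $m_{i+1}=m_i+h\sqrt{v_i}\,u$. By \eqref{eq:taylor}, and since $h^2v_i=v_i-v_{i+1}$,
\begin{align*}
\Psi(m_{i+1},v_{i+1})&\leq(1-h^2)\Psi(m_i,v_i)+O(h^3),\\
\|m_{i+1}-m_0\|^2&\leq\|m_i-m_0\|^2+(1+O(h))(v_i-v_{i+1}).
\end{align*}
Iterating these bounds gives, uniformly in $i$ and $\tau$,
\[
\Psi(m_{i+1},v_{i+1})\leq(1-h^2)^{i+1}\gamma^3/2+O(h),\qquad\|m_{i+1}-m_0\|^2\leq(1+O(h))\rho_n^2 .
\]
If $L$ is large enough, \eqref{eq:ind} therefore persists up to $i=L$, and $\Gamma'=m_L$ satisfies $\Psi_n(\Gamma',\rho_{n+1}^2)\leq\gamma^3/4$. By Lemma \ref{lem:dodge}, $\Gamma'$ maps into $\CG_{n+1}$. As $\Psi_{n+1}\leq\Psi_n$, it is $(n+1)$-safe.
\end{proof}

\begin{proposition}\label{prop:limit}
Let $n_0<0$ and let $\Gamma:P\to\CG_{n_0}$ be locally Lipschitz. There is a continuous map $\Gamma_\infty$, with $\|\Gamma_\infty-\Gamma\|\leq4\rho_{n_0}$ everywhere, such that $\sqrt{Q_a(\Gamma_\infty(\tau))}\geq(1-k^{-2})r_a$ for all $\tau\in P$ and all obstacles $a$.
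\end{proposition}

\begin{proof}
Starting from $\Gamma_{n_0}=\Gamma$, Proposition \ref{prop:step} produces $n$-safe maps $\Gamma_n$ for all $n\geq n_0$. They converge uniformly to a map $\Gamma_\infty$ with $\|\Gamma_\infty-\Gamma_n\|\leq4\rho_n$. Given $a$, choose $n\geq0$ with $k^3\rho_{n+1}<r_a\leq k^3\rho_n$. Then $a\in\CA_n$, and the last assertion of Proposition \ref{prop:step} shows that $x_a(\Gamma_{n+1}(\tau),\rho_{n+1}^2)>0$. In other words, $Q_a(\Gamma_{n+1}(\tau))>r_a^2-\rho_{n+1}^2$. Since $\sqrt{Q_a}$ is $1$-Lipschitz,
\[
\sqrt{Q_a(\Gamma_\infty(\tau))}\geq r_a-5\rho_{n+1}\geq(1-5k^{-3})r_a\geq(1-k^{-2})r_a .\qedhere
\]
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $\vartheta=(k-\lambda)/(2k)\in[20\eps,1/2]$. Divide all radii by $1-k^{-2}$. The enlarged process has radii at most $2$, and it is admissible with parameter
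\[
\lambda(1-k^{-2})^{-D}\leq\lambda+2\leq(1-\vartheta-15\eps)k .
\]
So \eqref{eq:standing} holds for it, and we apply the preceding results to the enlarged process. The maps $\Gamma_\infty$ of Proposition \ref{prop:limit} then take values in the vacant set of the original process. Let $n_0$ be as in Lemma \ref{lem:sites} b), and put $\rho=\rho_{n_0}$.

We first bound the dimension. Let $j=\lfloor10^{-5}\vartheta^2k\rfloor\geq10^{-6}(k-\lambda)^2/k$ and $P=[0,10\rho]^j$. Apply Proposition \ref{prop:limit} to the inclusion of $P$ in $B(o,M\rho)\subset\CG_{n_0}$. Suppose that $\dimT\Gamma_\infty(P)<j$. Then $\Gamma_\infty(P)$ has a finite cover by closed sets of diameter at most $\rho$, with no point in more than $j$ of them. Their preimages cover $P$ and have diameter at most $9\rho$, so none meets two opposite faces. By Lebesgue's covering theorem \cite{HW}, in any finite closed cover of a $j$-cube with this property some point lies in $j+1$ of the sets. This contradiction shows that the vacant set has topological dimension at least $j$.

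Next we construct the path, taking $j=1$. For $n<n_0$, a segment of length $M\rho_n$ starting at $o$ lies in $\CG_n$. Lemma \ref{lem:dodge} moves it by at most $\rho_n=M\rho_{n+1}$ to a path in $\CG_{n+1}$, whose starting point can be joined to $o$ inside $B(o,M\rho_{n+1})\subset\CG_{n+1}$. Repeating this up to level $n_0$ gives a path in $\CG_{n_0}$ from $o$ to a point at distance at least $(M-2)\rho_n$. Letting $n\to-\infty$, we see that the component of $o$ in $\CG_{n_0}$ is unbounded. Since $\CG_{n_0}$ is a locally finite union of equal open balls, K\"onig's lemma gives an infinite sequence of distinct such balls, each meeting the next. The polygon through their centres is a locally Lipschitz map $[0,\infty)\to\CG_{n_0}$ tending to infinity. Proposition \ref{prop:limit} moves it by a bounded distance into the vacant set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
The path and the lower bound are given by Lemma \ref{lem:adm} and Theorem \ref{thm:general}. The upper bound follows from \eqref{eq:known} and Szpilrajn's inequality $\dimT\leq\dimH$, see \cite{HW}.
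\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound follows from Theorem \ref{thm:top}. If $\lambda>k-1$, then by \eqref{eq:known} the set $\V\cap H_k$ is almost surely empty or of Hausdorff dimension less than one. A connected set with two distinct points has Hausdorff dimension at least one, so $\V\cap H_k$ is totally disconnected.
\end{proof}

\end{document}
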